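\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{{\mathsf{X}}}
\newcommand{\YY}{{\mathsf{Y}}}
\newcommand{\dist}{{\mathsf{d}}}
\newcommand{\mass}{{\mathsf{m}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DIFF}{{\mathrm{D}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lip}{{\mathrm{lip}}}
\newcommand{\LIPloc}{{\mathrm{LIP_{loc}}}}
\newcommand{\BVloc}{{\mathrm{BV_{loc}}}}
\newcommand{\Wloc}{\mathrm{W_{loc}^{1,1}}}
\newcommand{\Lloc}{\mathrm{L^1_{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dist}{dist}
\DeclareMathOperator{\diam}{diam}

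\begin{document}

\title[BV homeomorphisms via a length--area inequality]{BV homeomorphisms between metric measure spaces and the plane via a length--area inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brena and Campbell proved that a homeomorphism from a planar open set onto an open subset of a $2$-Ahlfors regular space with a weak $(1,1)$-Poincaré inequality has locally bounded variation exactly when its inverse does. We give a short elementary proof, based on a length--area inequality of Besicovitch type. The proof also compares the two variation measures, and it shows that the Poincaré inequality is superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The inverse of a planar BV homeomorphism is again BV. This is due to Hencl, Koskela and Onninen \cite{HKO07}, and D'Onofrio and Schiattarella \cite{DS13} later found exact identities between the variations of the two maps. Brena and Campbell \cite{BC21} extended the theorem to the case where one of the two planes is replaced by a $2$-Ahlfors regular metric measure space supporting a weak $(1,1)$-Poincaré inequality. The two implications are then no longer symmetric, and the difficult one starts from the map defined on the metric space.

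The purpose of this note is to give a simpler proof of their theorem. The Poincaré inequality plays no role in it, so we obtain the following stronger statement.

\begin{mthm}\label{main}
Let $f:G\to\Omega$ be a homeomorphism from an open set $G\subseteq\RR^2$ onto an open subset $\Omega$ of a $2$-Ahlfors regular metric measure space $(\XX,\dist,\mass)$. Then
\[
f\in\BVloc(G,\Omega)\quad\Longleftrightarrow\quad f^{-1}\in\BVloc(\Omega,G).
\]
In this case, with $\alpha,\beta$ the regularity constants in \eqref{ahlfors}, every Borel set $E\subseteq G$ satisfies
\begin{equation}\label{maineq}
\frac{\alpha}{8}\,|\DIFF f|(E)\le|\DIFF f^{-1}|(f(E))\le 18\beta\,|\DIFF f|(E).
\end{equation}
\end{mthm}

With the Poincaré inequality as an extra hypothesis, this is \cite[Theorems 1 and 3.3]{BC21}. The Sobolev version \cite[Theorem 2]{BC21} is an immediate consequence of \eqref{maineq}.

\begin{mthm}\label{sobolev}
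In the setting of Theorem \ref{main}, suppose that both $f$ and $f^{-1}$ send Borel null sets to null sets. Then
\[
f\in\Wloc(G,\Omega)\quad\Longleftrightarrow\quad f^{-1}\in\Wloc(\Omega,G).
\]
\end{mthm}

Write $g=(g_1,g_2)=f^{-1}$. The difficult implication asks for a bound on the lengths of the level curves of $g_1$ and $g_2$, so it is related to coarea inequalities. Honzlová Exnerová, Malý and Martio \cite[Theorem 6.2]{HMM19} bound the level sets of BV functions in doubling spaces, through a comparison of capacity and Hausdorff content which rests on the Poincaré inequality. Without that inequality, Esmayli, Ikonen and Rajala \cite{EIR22} proved a coarea inequality for monotone functions on metric surfaces, and Meier and Rajala \cite{MR23} used a Sobolev coarea inequality to study inverses of homeomorphisms of finite distortion. These last two works require an integrable upper gradient, which a BV function need not have. None of these results is used below.

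\subsection{Overview of the proof}
The heart of \cite{BC21} is an estimate of the length of a Jordan curve by the perimeter of the region it encloses. It is obtained from discrete convolutions, a level set estimate for Lipschitz functions, the Jordan--Schoenflies theorem, a separation theorem for closed planar sets and Go{\l}\k{a}b's semicontinuity theorem, and is then integrated with the coarea formula.

We replace all of this by an estimate for the area of one planar set. Let $R$ be a rectangle of width $s$, let $\varphi$ be the distance from the image of its bottom side, and let $\Delta$ be the distance between the images of its bottom and top sides. If $w$ is uniformly close to $g_1$, the map $(w,\varphi)$ sends $f(\overline R)$ onto a set containing a rectangle of size almost $s\times\Delta$. If $w$ is also Lipschitz, Fubini's theorem bounds the area of this set by a multiple of $\int\lip(w)\dd\mass$. A suitable $w$ is found by truncating the functions that appear in the definition of $|\DIFF g_1|$. Hence
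\[
s\Delta\le C\,|\DIFF g_1|(f(R)),
\]
and summing over small rectangles shows that $f$ has locally bounded variation.

Mapping a quadrilateral over a rectangle by means of distance functions is the classical way to prove Besicovitch's inequality \cite{Bes52}; see \cite[Section 5.6]{BBI01}. Here one of the two distance functions is replaced by a BV function. Our area bound is an elementary relative of Eilenberg's inequality, in the pointwise form discussed in \cite{EIR22}. Eriksson-Bique and Poggi-Corradini \cite{EP21} combined Eilenberg's inequality with Lipschitz approximations that keep their values on two sides of a quadrilateral, in order to prove a duality bound for modulus. For the easier implication we follow the slicing and tubular neighbourhood argument of \cite{DS13} and \cite[Proposition 3.2]{BC21}, which we include in full.

\section{Preliminaries}

Apart from basic measure theory, we use three standard facts: total variation is a measure, Tonelli's inequality \eqref{tonelli} for real functions in the plane, and the Poincaré--Miranda theorem.

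\subsection{General material}
Throughout, $(\XX,\dist)$ is a complete separable metric space and $\mass$ is a Borel measure, finite on balls and $2$-Ahlfors regular: for some $\alpha,\beta>0$,
\begin{equation}\label{ahlfors}
\alpha r^2\le\mass(B_r(p))\le\beta r^2\qquad\text{for all }p\in\XX,\ 0<r<\diam\XX.
\end{equation}
In particular, closed bounded sets are compact. Balls are open, and $B_r(K)=\bigcup_{q\in K}B_r(q)$. For $U\subseteq\XX$ open, $\LIPloc(U)$ is the class of locally Lipschitz real functions on $U$, and for such a function
\[
\lip(u)(p)=\limsup_{q\to p}\frac{|u(q)-u(p)|}{\dist(p,q)}.
\]

\subsection{Functions of bounded variation and Sobolev functions}
Our definitions are those used in \cite{BC21}. The total variation of $u\in\Lloc(U)$ on an open set $A\subseteq U$ is
\[
|\DIFF u|(A)=\inf\Big\{\liminf_k\int_A\lip(u_k)\dd\mass:\ u_k\in\LIPloc(A),\ u_k\to u\text{ in }\Lloc(A)\Big\}.
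\]
This set function extends to a Borel measure on $U$; see \cite[Theorem 3.4]{Mir03}, and \cite[Lemma 5.2]{ADM14} for spaces without a Poincaré inequality. We write $u\in\BVloc(U)$ if this measure is Radon, that is, finite on compact sets. In $\RR^2$, with the Lebesgue measure $\LL^2$, these are the classical notions.

Following \cite{Amb90}, a continuous map $h$ from $U$ to a metric space $\YY$ belongs to $\BVloc(U,\YY)$ if there is a Radon measure $\mu$ with $|\DIFF(\varphi\circ h)|\le\mu$ for all $1$-Lipschitz $\varphi:\YY\to\RR$. The least such $\mu$ is $|\DIFF h|$. If in addition $|\DIFF h|\ll\mass$, we write $h\in\Wloc(U,\YY)$. A map $g=(g_1,g_2)$ into the plane is in $\BVloc$ exactly when its components are, and
\begin{equation}\label{components}
|\DIFF g_i|\le|\DIFF g|\le|\DIFF g_1|+|\DIFF g_2|\qquad(i=1,2),
\end{equation}
because $\lip(\varphi(u_1,u_2))\le\lip(u_1)+\lip(u_2)$ for $1$-Lipschitz $\varphi$.

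\subsection{Rectangles}
A \emph{rectangle} in an open set $G\subseteq\RR^2$ is a set $R=(a,a')\times(b,b')$ with compact closure in $G$. For Radon measures $\mu,\nu$ on $G$,
\begin{equation}\label{compare}
\mu(R)\le\nu(R)\ \text{ for all rectangles }R\qquad\Longrightarrow\qquad\mu\le\nu.
\end{equation}
To see this, translate the dyadic grid so that all its lines are $\mu$-null. Up to a $\mu$-null set, each open subset of $G$ is then a countable disjoint union of rectangles, and outer regularity gives the claim.

Let $L$ denote the length of a curve. For a continuous map $h$ from $\overline R$ to a metric space, put
\[
V(h,R)=\int_a^{a'}L\big(h(x,\cdot)|_{[b,b']}\big)\dd x,\qquad
H(h,R)=\int_b^{b'}L\big(h(\cdot,y)|_{[a,a']}\big)\dd y.
\]
The integrands are lower semicontinuous, hence measurable. For a continuous \emph{real} function $u$, Tonelli's description of the variation by lines \cite[Section 3.11]{AFP00} gives
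\begin{equation}\label{tonelli}
V(u,R)\le|\DIFF u|(R)\le V(u,R)+H(u,R).
\end{equation}

The only topological tool we need is the two-dimensional intermediate value theorem, a form of Brouwer's fixed point theorem; see \cite{Kul97}.

\begin{thm}[Poincaré--Miranda]\label{PM}
Let $F=(F_1,F_2):\overline R\to\RR^2$ be continuous. Suppose that $F_1\le s$ on the left side of $R$ and $F_1\ge s$ on the right side, and that $F_2\le t$ on the bottom side and $F_2\ge t$ on the top side. Then $F$ takes the value $(s,t)$.
\end{thm}

\section{Main results}

From now on $f:G\to\Omega$ is a homeomorphism as in Theorem \ref{main}, and $g=(g_1,g_2)=f^{-1}$. To a rectangle $R=(a,a')\times(b,b')$ in $G$ we attach the number
\[
W(R)=(a'-a)\,\Dist\big(f([a,a']\times\{b\}),\,f([a,a']\times\{b'\})\big).
\]
It depends continuously on $a,a',b,b'$.

\subsection{A length--area inequality}
In the next two lemmas $U\subseteq\XX$ is open and $K\subseteq U$ is compact and nonempty.

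\begin{lemma}\label{uniform}
Let $u:U\to\RR$ be continuous with $|\DIFF u|(U)<\infty$, and let $\eps>0$. There is $w\in\LIPloc(U)$ such that
\[
|w-u|\le\eps\ \text{ on }K\qquad\text{and}\qquad\int_K\lip(w)\dd\mass\le|\DIFF u|(U)+\eps.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/3$. For $M$ large, the $M$-Lipschitz function $v(p)=\min_{q\in K}(u(q)+M\dist(p,q))$ satisfies $|v-u|\le\delta$ on $K$. Choose $u_k\in\LIPloc(U)$ with $u_k\to u$ in $\Lloc(U)$ and $\int_U\lip(u_k)\dd\mass\le|\DIFF u|(U)+\delta$, and set
\[
w_k=\max\big\{v-2\delta,\ \min\{u_k,\,v+2\delta\}\big\}.
\]
Then $|w_k-u|\le\eps$ on $K$, and $\lip(w_k)\le\max\{\lip(u_k),M\}$ on $U$. On the open set $\{|u_k-v|<2\delta\}$ we have $w_k=u_k$, while at the other points of $K$ we have $|u_k-u|\ge\delta$. Therefore
\[
\lip(w_k)\le\lip(u_k)+\frac M\delta\,|u_k-u|\qquad\text{on }K.
\]
Integrate over $K$ and take $w=w_k$ with $k$ large.
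\end{proof}

\begin{lemma}\label{area}
Let $w\in\LIPloc(U)$, let $\varphi:\XX\to\RR$ be $1$-Lipschitz, and put $\Phi=(w,\varphi)$. Then
\[
\LL^2(\Phi(K))\le\frac4\alpha\int_K\lip(w)\dd\mass.
\]
\end{lemma}

\begin{proof}
Take $r<\diam\XX$ so small that $B_{2r}(K)$ has compact closure in $U$; thus $w$ is Lipschitz there. On $B_r(K)$ define the lower semicontinuous function $\omega_r(p)=\sup_{q\in B_r(p)}|w(q)-w(p)|$, and consider the Borel set
\[
\big\{(p,s,t)\in B_r(K)\times\RR^2:\ |s-w(p)|\le\omega_r(p),\ |t-\varphi(p)|\le r\big\}.
\]
Its section at a point $p$ has area $4r\omega_r(p)$. Its section at $(s,t)=\Phi(q)$, where $q\in K$, contains $B_r(q)$. By Fubini's theorem and \eqref{ahlfors},
\[
\alpha r^2\,\LL^2(\Phi(K))\le4r\int_{B_r(K)}\omega_r\dd\mass.
\]
Divide by $\alpha r^2$ and let $r\to0$. The sets $B_r(K)$ decrease to $K$, the functions $\omega_r/r$ are uniformly bounded, and $\limsup_{r\to0}\omega_r/r\le\lip(w)$. The reverse Fatou lemma completes the proof.
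\end{proof}

\begin{prop}\label{key}
Every rectangle $R$ in $G$ satisfies
\[
W(R)\le\frac4\alpha\,|\DIFF g_1|(f(R)).
\]
\end{prop}

\begin{proof}
Assume that the right-hand side is finite. By continuity of $W$, it suffices to show that it bounds $W(S)$ for every rectangle $S=(a,a')\times(b,b')$ with $\overline S\subseteq R$. Write $W(S)=(a'-a)\Delta$ and fix $0<\eps<(a'-a)/2$. Let $w$ be given by Lemma \ref{uniform} for $u=g_1$, $U=f(R)$ and $K=f(\overline S)$, and set
\[
\varphi=\Dist\big(\,\cdot\,,f([a,a']\times\{b\})\big),\qquad\Phi=(w,\varphi).
\]
Since $g_1(f(x,y))=x$, the function $w\circ f$ is at most $a+\eps$ on the left side of $S$ and at least $a'-\eps$ on the right side. The function $\varphi\circ f$ vanishes on the bottom side and is at least $\Delta$ on the top side. By Theorem \ref{PM} applied to $\Phi\circ f$, the set $\Phi(K)$ contains $[a+\eps,a'-\eps]\times[0,\Delta]$. Lemma \ref{area} now gives
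\[
(a'-a-2\eps)\Delta\le\frac4\alpha\big(|\DIFF g_1|(f(R))+\eps\big),
\]
and we let $\eps\to0$.
\end{proof}

\subsection{Homeomorphisms of bounded variation}
Subdivision turns a bound for $W$ into a bound for lengths. We use this in both implications.

\begin{lemma}\label{subdivide}
Let $\mu$ be a Radon measure on $G$. If $W(R)\le\mu(R)$ for all rectangles $R$, then $V(f,R)\le\mu(R)$ for all rectangles $R$.
\end{lemma}

\begin{proof}
Cut $R=(a,a')\times(b,b')$ into $n$ equal open columns $R_{n,1},\dots,R_{n,n}$. They are disjoint and $f$ is uniformly continuous on $\overline R$, so
\[
\int_a^{a'}\dist\big(f(x,b),f(x,b')\big)\dd x=\lim_{n\to\infty}\sum_{j=1}^nW(R_{n,j})\le\mu(R).
\]
Apply this inequality to each of the $2^k$ equal open rows of $R$ and add. With $y_i=b+i2^{-k}(b'-b)$, we get
\[
\int_a^{a'}\sum_{i=1}^{2^k}\dist\big(f(x,y_{i-1}),f(x,y_i)\big)\dd x\le\mu(R).
\]
As $k\to\infty$ the integrand increases to $L(f(x,\cdot)|_{[b,b']})$, and monotone convergence applies.
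\end{proof}

The next estimate is the one behind the easier implication in \cite{BC21}.

\begin{prop}\label{tubes}
Every rectangle $R$ in $G$ satisfies
\[
|\DIFF g_1|(f(R))\le9\beta\,V(f,R).
\]
\end{prop}

\begin{proof}
Let $R=(a,a')\times(b,b')$ and $U=f(R)$, and assume $V(f,R)<\infty$. For $x\in(a,a')$ let $\ell(x)$ be the length of the arc $\Gamma_x=f(\{x\}\times[b,b'])$. With $\eta(t)=\min\{1,(t-1)^+\}$ and $0<3r<\diam\XX$, define on $U$
\[
\psi_{x,r}=\chi_{\{g_1>x\}}\;\eta\big(\Dist(\,\cdot\,,\Gamma_x)/r\big).
\]
The second factor vanishes near $\Gamma_x$, and the first is locally constant on $U\setminus\Gamma_x$. So $\psi_{x,r}\in\LIPloc(U)$, and $\lip(\psi_{x,r})$ is at most $1/r$ and vanishes outside the tube $\{\Dist(\,\cdot\,,\Gamma_x)\le2r\}$. If $\ell(x)<\infty$, this tube is covered by at most $\ell(x)/r+1$ balls of radius $3r$, centred at the points of $\Gamma_x$ with arc length parameter $0,r,2r,\dots$. Hence
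\begin{equation}\label{tube}
\int_U\lip(\psi_{x,r})\dd\mass\le9\beta\,(\ell(x)+r).
\end{equation}
By dominated convergence, $\psi_{x,r}\to\chi_{\{g_1>x\}}$ in $\mathrm L^1(U)$ as $r\to0$.

Now cut $(a,a')$ into $n$ open intervals $I_j$ of length $\tau=(a'-a)/n$, and choose $x_j\in I_j$ with $\tau\ell(x_j)\le\int_{I_j}\ell\dd x$. The step function $a+\tau\sum_j\chi_{\{g_1>x_j\}}$ differs from $g_1$ by at most $\tau$ on $U$. Thus, if $r_n\to0$ fast enough, the functions $u_n=a+\tau\sum_j\psi_{x_j,r_n}$ converge to $g_1$ in $\mathrm L^1(U)$. By \eqref{tube},
\[
\int_U\lip(u_n)\dd\mass\le9\beta\big(V(f,R)+(a'-a)r_n\big),
\]
and the claim follows from the definition of $|\DIFF g_1|(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g\in\BVloc(\Omega,G)$, so that $\mu(E)=|\DIFF g|(f(E))$ is a Radon measure on $G$. By Proposition \ref{key}, \eqref{components} and Lemma \ref{subdivide}, we have $V(f,R)\le\frac4\alpha\mu(R)$ for all rectangles $R$. Exchanging the coordinates gives the same bound for $H(f,R)$. A $1$-Lipschitz function $\varphi:\Omega\to\RR$ does not increase lengths, so \eqref{tonelli} yields
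\[
|\DIFF(\varphi\circ f)|(R)\le V(f,R)+H(f,R)\le\frac8\alpha\,\mu(R).
\]
By \eqref{compare}, $|\DIFF(\varphi\circ f)|\le\frac8\alpha\mu$ for every such $\varphi$. This proves that $f\in\BVloc(G,\Omega)$, together with the first inequality in \eqref{maineq}.

Suppose now that $f\in\BVloc(G,\Omega)$. Given a rectangle $R=(a,a')\times(b,b')$, let $\varphi$ be the distance from $f([a,a']\times\{b\})$. Since $\varphi(f(x,b))=0$ for $x\in[a,a']$, inequality \eqref{tonelli} gives
\[
W(R)\le\int_a^{a'}\varphi(f(x,b'))\dd x\le V(\varphi\circ f,R)\le|\DIFF f|(R).
\]
Lemma \ref{subdivide} and Proposition \ref{tubes} then show that $|\DIFF g_1|(f(R))\le9\beta|\DIFF f|(R)$, and by symmetry the same holds for $g_2$. The open sets $f(R)$ cover $\Omega$, so $g\in\BVloc(\Omega,G)$. The second inequality in \eqref{maineq} follows from \eqref{components} and \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
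If either map is in $\Wloc$, then both are in $\BVloc$ by Theorem \ref{main}. For a Borel set $E\subseteq G$, the hypothesis says that $\LL^2(E)$ and $\mass(f(E))$ vanish together, and \eqref{maineq} says the same of $|\DIFF f|(E)$ and $|\DIFF g|(f(E))$. Hence $|\DIFF f|\ll\LL^2$ is equivalent to $|\DIFF g|\ll\mass$.
\end{proof}

The lower bound in \eqref{ahlfors} gave the regularity of $f$, and the upper bound gave that of $f^{-1}$. The two weighted planes at the end of \cite{BC21} show that neither bound can be omitted. We close by noting that the constant in Proposition \ref{key} is optimal.

\begin{ex*}
Let $\XX$ be $\RR^2$ with the maximum norm and $\mass=\LL^2$, so that $\alpha=4$, and let $f$ be the identity. Since $\lip(g_1)=1$, we have $|\DIFF g_1|(f(R))\le\LL^2(R)=W(R)$. Thus equality holds in Proposition \ref{key} for every rectangle.
\end{ex*}

\begin{thebibliography}{HMM19}

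\bibitem[ADM14]{ADM14}
L.~Ambrosio and S.~Di~Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. \textbf{266} (2014), 4150--4188.

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[Amb90]{Amb90}
L.~Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

\bibitem[BBI01]{BBI01}
D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, American Mathematical Society, 2001.

\bibitem[BC21]{BC21}
C.~Brena and D.~Campbell, \emph{BV and Sobolev homeomorphisms between metric measure spaces and the plane}, Adv. Calc. Var., doi:10.1515/acv-2021-0035; arXiv:2104.06673 (2021). Numbering refers to the arXiv version.

\bibitem[Bes52]{Bes52}
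A.~S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

\bibitem[DS13]{DS13}
L.~D'Onofrio and R.~Schiattarella, \emph{On the total variations for the inverse of a BV-homeomorphism}, Adv. Calc. Var. \textbf{6} (2013), 321--338.

\bibitem[EIR22]{EIR22}
B.~Esmayli, T.~Ikonen and K.~Rajala, \emph{Coarea inequality for monotone functions on metric surfaces}, arXiv:2208.06185 (2022).

\bibitem[EP21]{EP21}
S.~Eriksson-Bique and P.~Poggi-Corradini, \emph{On the sharp lower bound for duality of modulus}, arXiv:2102.03035 (2021).

\bibitem[HKO07]{HKO07}
S.~Hencl, P.~Koskela and J.~Onninen, \emph{Homeomorphisms of bounded variation}, Arch. Ration. Mech. Anal. \textbf{186} (2007), 351--360.

\bibitem[HMM19]{HMM19}
V.~Honzlová Exnerová, J.~Malý and O.~Martio, \emph{$AM$-modulus and Hausdorff measure of codimension one in metric measure spaces}, arXiv:1911.02433 (2019).

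\bibitem[Kul97]{Kul97}
W.~Kulpa, \emph{The Poincaré--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem[Mir03]{Mir03}
M.~Miranda, Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. (9) \textbf{82} (2003), 975--1004.

\bibitem[MR23]{MR23}
D.~Meier and K.~Rajala, \emph{Mappings of finite distortion on metric surfaces}, arXiv:2309.15615 (2023).

\end{thebibliography}

\end{document}
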